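# A short proof of Klein's characterization of finite length local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein proved that the local cohomology of a finitely generated module has finite length below degree $k$ if and only if its Koszul cohomology below degree $k$ is negligible compared with colength, along every sequence of parameter ideals $I_n\subseteq\mathfrak m^n$. We give a short, elementary proof. The parameter ideals that detect infinite length are obtained by repeating one substitution, $(x,w)\mapsto(xw,\;x^n+w^n)$, which works in every local ring.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d$. A *parameter ideal* is an $\mathfrak m$-primary ideal $I$ generated by $d$ elements. Write $H^i(I;N)$ for the Koszul cohomology of a module $N$ on such a set of generators. Up to isomorphism it depends only on $I$. Length is denoted by $\ell$.

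Following Klein, call a finitely generated module $M$ *$i$-effaceable* if
$$\lim_{n\to\infty}\frac{\ell(H^i(I_n;M))}{\ell(R/I_n)}=0$$
for every sequence of parameter ideals $I_n\subseteq \mathfrak m^n$. The inequality $\operatorname{asydepth}M\ge k$ means that $M$ is $i$-effaceable for all $i<k$.

**Theorem 1** (Klein [4, Theorem 2.3]). *Let $M$ be a finitely generated $R$-module and let $0\le k\le d$. The following are equivalent.*

1. $\operatorname{asydepth}M\ge k$.
2. $\sup\{\ell(H^i(I;M)) : I \text{ a parameter ideal},\ i<k\}<\infty$.
3. $\ell(H^i_{\mathfrak m}(M))<\infty$ *for all* $i<k$.

Klein assumes $\dim M=d$. We do not need this assumption.

### Previous work

The implication (2)⇒(1) is immediate. The implication (3)⇒(2) follows from spectral sequence estimates of Schenzel [6]; see [4, Lemma 4.1]. The difficulty is (1)⇒(3).

The only earlier proofs I know are the two in [4]. Both use Cohen's structure theory to reduce to a regular ring or to a ring $V[[x_1,\dots,x_d]]/(p^sx_1)$.

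- The first [4, §4] uses syzygies, a spectral sequence built from a dualizing complex, and a second change of rings.
- The second [4, §5] uses a splitting argument and the Stückrad–Vogel conjecture, proved by Klein, Ma, Quy, Smirnov and Yao [5].

Both depend on [4, §6]. There the colengths of special parameter ideals are estimated by long ideal-membership computations, with separate cases for the different base rings.

### What is new

We keep Klein's strategy: relate Koszul cohomology to the dual of the first local cohomology module of infinite length, and find parameter ideals that retain a fixed fraction of their colength modulo a one-dimensional prime.

The new ingredient is the construction of these ideals in Lemma 2. Its colength estimate is one inequality, applied $d-1$ times. It is valid in every local ring, so it replaces both the computations of [4, §6] and the reductions to special rings.

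The form of the substitution has precedents. Klein splits a colength along a factored generator in dimension two [4, Proposition 6.9]. Parameters $y^t+z$ are used in [5, §2.1] to make one component of a curve dominate a multiplicity.

The other ingredient, Lemma 3, replaces the spectral sequence by standard dimension shifting.

Section 2 is the entire proof. Apart from elementary commutative algebra and the basic properties of Koszul and local cohomology, it uses two textbook facts:

- The modules $H^i_{\mathfrak m}(M)$ are Artinian [1, Theorem 7.1.3].
- Over a complete local ring, Matlis duality $(-)^\vee$ is a length-preserving anti-equivalence between Artinian and finitely generated modules [2, §3.2].

Section 3 is a supplement. It shows that the same ideals remove the quasi-unmixed hypothesis from Klein's rigidity result [4, Corollary 5.6].

## 2. The proof

If $d=0$, all three conditions are vacuous. From now on, $d\ge1$.

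**Lemma 2.** *Let $P$ be a prime with $\dim R/P=1$. There are a constant $c$ and parameter ideals $I_n\subseteq\mathfrak m^n$, $n\geq 1$, such that*
$$\ell(R/I_n)\le c\,n^d\qquad\text{and}\qquad \ell(K/I_nK)\ge n^d$$
*for every finitely generated module $K$ with $K_P\ne0$.*

*Proof.* No prime $Q$ with $\dim R/Q\ge2$ contains $P$. So prime avoidance gives a system of parameters $x_1,\dots,x_{d-1},z$ with all $x_j\in P$. Define
$$w_0=z^n,\qquad w_j=x_j^n+w_{j-1}^n\quad(1\le j\le d-1),$$
$$I_n=(x_1w_0,\ x_2w_1,\ \dots,\ x_{d-1}w_{d-2},\ w_{d-1}).$$
For $d=1$ this means $I_n=(z^n)$. Every $w_j$ lies in $\mathfrak m^n$, so $I_n\subseteq\mathfrak m^n$.

*Upper bound.* Write $\lambda(J)=\ell(R/J)$. For any ideal $J$ and elements $a,b$, the exact sequence
$$R/(J,a)\xrightarrow{\ b\ }R/(J,ab)\longrightarrow R/(J,b)\longrightarrow0$$
gives $\lambda(J,ab)\le\lambda(J,a)+\lambda(J,b)$. Hence, for any elements $x,w$,
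$$\lambda(J,\ xw,\ x^n+w^n)\ \le\ \lambda(J,x,w^n)+\lambda(J,w,x^n)\ \le\ 2n\,\lambda(J,x,w).\tag{$*$}$$

Start with the list $x_1,\dots,x_{d-1},w_0$. It generates an ideal of colength at most $nL$, where $L=\lambda(x_1,\dots,x_{d-1},z)$. For $j=1,\dots,d-1$ in turn, replace the two entries $x_j,\ w_{j-1}$ by $x_jw_{j-1},\ w_j$. By $(*)$, each step multiplies the colength by at most $2n$. The final list generates $I_n$, so
$$\ell(R/I_n)\le 2^{d-1}L\,n^d .$$
In particular $I_n$, which has $d$ generators, is a parameter ideal.

*Lower bound.* Modulo $P$ we have $x_j\equiv0$ and $w_j\equiv z^{n^{j+1}}$. Thus $I_n\subseteq P+\mathfrak m^{n^d}$. The module $\bar K=K/PK$ has $P$ in its support, so no power of $\mathfrak m$ kills it. By Nakayama's lemma the chain $\bar K\supseteq\mathfrak m\bar K\supseteq\mathfrak m^2\bar K\supseteq\cdots$ decreases strictly. Therefore
$$\ell(K/I_nK)\ge\ell(\bar K/\mathfrak m^{n^d}\bar K)\ge n^d.\qquad\blacksquare$$

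For functions $f,g$ from the set of parameter ideals to $\mathbb N\cup\{\infty\}$, write $f(I)\approx g(I)$ if there is a finite constant $C$ with $f(I)\le g(I)+C$ and $g(I)\le f(I)+C$ for all $I$.

**Lemma 3.** *Let $N$ be an $R$-module, not necessarily finitely generated, and let $i\ge0$. If $H^j_{\mathfrak m}(N)$ has finite length for all $j<i$, then*
$$\ell(H^i(I;N))\approx\ell\big(0:_{H^i_{\mathfrak m}(N)}I\big).$$

*Proof.* We use induction on $i$. For $i=0$, both modules equal $0:_NI$.

Let $i\ge1$. Then $T=H^0_{\mathfrak m}(N)$ has finite length. In the exact sequence
$$H^i(I;T)\to H^i(I;N)\to H^i(I;N/T)\to H^{i+1}(I;T),$$
the outer terms have length at most $2^d\ell(T)$. Also, $N$ and $N/T$ have the same local cohomology in positive degrees. So we may replace $N$ by $N/T$ and assume $H^0_{\mathfrak m}(N)=0$.

Let $E$ be an injective hull of $N$. Since $N\subseteq E$ is essential, $H^0_{\mathfrak m}(E)=0$. Since $E$ is injective, it follows that for all $j$
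$$H^j_{\mathfrak m}(E)=0\qquad\text{and}\qquad H^j(I;E)\cong\operatorname{Hom}_R(H_j(I;R),E)=0.$$
The last equality holds because $I$ kills the Koszul homology $H_j(I;R)$, while $0:_EI=0$. The long exact sequences now give
$$H^i(I;N)\cong H^{i-1}(I;E/N),\qquad H^j_{\mathfrak m}(N)\cong H^{j-1}_{\mathfrak m}(E/N)\quad(j\ge1).$$
Apply the induction hypothesis to $E/N$ and $i-1$. $\blacksquare$

**Proof of Theorem 1.**

(3)⇒(2). For each $i<k$, Lemma 3 bounds $\ell(H^i(I;M))$ by $\ell(H^i_{\mathfrak m}(M))$ plus a constant.

(2)⇒(1). If $I_n\subseteq\mathfrak m^n$, then $\ell(R/I_n)\ge\ell(R/\mathfrak m^n)\ge n$.

(1)⇒(3). Suppose that (3) fails, and let $r<k$ be least such that $A=H^r_{\mathfrak m}(M)$ has infinite length. Being Artinian, $A$ is a module over the completion $\hat R$, with the same submodules. Its Matlis dual $K=A^\vee$ is a finitely generated $\hat R$-module of infinite length. So the support of $K$ contains a prime $P$ with $\dim\hat R/P=1$.

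Let $J_n\subseteq\mathfrak m^n\hat R$ and $c$ be given by Lemma 2 for $\hat R$ and $P$, and put $I_n=J_n\cap R$. Since $J_n$ has finite colength, $J_n=I_n\hat R$. Hence $R/I_n\cong\hat R/J_n$ and $I_n/\mathfrak mI_n\cong J_n/\mathfrak mJ_n$. Thus $I_n\subseteq\mathfrak m^n$ is a parameter ideal of $R$ with $\ell(R/I_n)\le cn^d$.

By duality, $(0:_AI_n)=(0:_AJ_n)\cong(K/J_nK)^\vee$, and this module has length at least $n^d$. Lemma 3 therefore gives a constant $C$ such that
$$\frac{\ell(H^r(I_n;M))}{\ell(R/I_n)}\ \ge\ \frac{n^d-C}{c\,n^d}\ \longrightarrow\ \frac1c>0 .$$
So $M$ is not $r$-effaceable, and (1) fails. $\blacksquare$

## 3. Supplements

Nothing in this section is needed for Theorem 1.

**An example.** For $R=\kappa[[x,y,z]]$, with $\kappa$ a field, and $P=(x,y)$, the construction gives
$$I_n=\big(xz^n,\ \ y(x^n+z^{n^2}),\ \ y^n+(x^n+z^{n^2})^n\big).$$
Here $\ell(R/I_n)\le4n^3$ and $\ell(R/(I_n+P))=n^3$. In any ring, the order $n^d$ of the colength in Lemma 2 is the least possible, since $\ell(R/\mathfrak m^n)$ already has this order.

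**Parameters on $M$.** If $\dim M=d$, one may apply Theorem 1 over $R/\operatorname{Ann}M$, which does not change condition (3). So the supremum in (2) may equally be taken over all systems of parameters of $M$.

**Rigidity.** The ideals constructed above work in all higher degrees at once. Klein proved the last assertion below for quasi-unmixed modules of dimension $d$ [4, Corollary 5.6].

**Proposition 4.** *Let $M$ be finitely generated. If $r$ is the least integer with $\ell(H^r_{\mathfrak m}(M))=\infty$, then the ideals $I_n$ constructed in the proof of Theorem 1 satisfy*
$$\ell(H^i(I_n;M))\ge n^d\qquad\text{for all } n\ge1 \text{ and } r\le i\le d.$$
*Consequently, any finitely generated module that is $i$-effaceable for some $i<d$ is $j$-effaceable for all $j\le i$.*

*Proof.* Completion changes neither the local cohomology nor these Koszul cohomology modules, so assume that $R$ is complete. Let $K$ and $P$ be as in the proof of Theorem 1.

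Write $R$ as a quotient of a complete regular local ring $S$ of dimension $s$, and let $\mathfrak p$ be the preimage of $P$. Local duality [2, Theorem 3.5.8] gives $K\cong\operatorname{Ext}^{s-r}_S(M,S)$. Since $K_P\ne0$, the module $M_P$ is nonzero and has projective dimension at least $s-r$ over $S_{\mathfrak p}$. As $\dim S_{\mathfrak p}=s-1$, the Auslander–Buchsbaum formula gives $\operatorname{depth}M_P\le r-1$.

Write $I_n=(\mathbf y,w)$, where $w=w_{d-1}$ and $\mathbf y$ consists of the other $d-1$ generators. These lie in $P$, and $\dim R/(\mathbf y)=1$, so $P$ is minimal over $(\mathbf y)$. Depth sensitivity and rigidity of the Koszul complex [3, Theorems 17.4 and 17.6] then give
$$H^j(\mathbf y;M_P)\ne0\qquad\text{for }\operatorname{depth}M_P\le j\le d-1.$$
Thus, for $r\le i\le d$, the module $B=H^{i-1}(\mathbf y;M)$ has $B_P\neq0$. It is killed by $\mathbf y$, and the Koszul long exact sequence for $w$ embeds $B/I_nB=B/wB$ in $H^i(I_n;M)$. Lemma 2 gives $\ell(B/I_nB)\ge n^d$, which proves the first assertion.

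Since $\ell(R/I_n)\le cn^d$, an $i$-effaceable module must therefore have finite length local cohomology in all degrees $j\le i$. Now apply Theorem 1 with $k=i+1$. $\blacksquare$
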